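\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Observations}[Theorem]{Observations}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fz}{\mathfrak z}
\newcommand{\bq}{\mathbf q}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Syz}{Syz}
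\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Blow-up algebras of adjoint and Segre--Veronese embeddings are Cohen--Macaulay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any smooth projective variety of dimension $n$ in characteristic zero, embedded by $K_X+dA+P$ with $A$ very ample, $P$ nef and $d\ge 2n+2$. We prove that the Rees algebra and the fiber cone of the homogeneous ideal of $X$ are Cohen--Macaulay normal domains with rational singularities. The same holds for every Segre--Veronese variety. As applications, we find the regularity and the $a$-invariant of the fiber cone and the reduction number of the ideal, and we decide when the fiber cone is Gorenstein.
\end{abstract}

\maketitle

\section{Introduction}

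We prove that every smooth projective variety in characteristic zero has Cohen--Macaulay blow-up algebras once its embedding is positive enough, and we give an explicit bound for the positivity. Let $R$ be a standard graded polynomial ring over a field $\KK$, and let $I\subset R$ be generated by quadrics. The \emph{Rees algebra} $\cR(I)=\bigoplus_{k\ge0}I^k$ describes the graph of the rational map given by these quadrics. The \emph{fiber cone} $\cF(I)=\cR(I)\otimes_R\KK\cong\KK[I_2]$ describes its image.

For the ideal of a projective variety, the Cohen--Macaulay property of these rings has mostly been established one family at a time. Eisenbud and Huneke \cite{EH} treated the maximal minors of a generic matrix, and Bruns \cite{Br} treated minors of any size in characteristic zero. Conca, Herzog and Valla \cite{CHV} settled the balanced rational normal scrolls. For arbitrary scrolls, Bruns, Conca and Varbaro \cite{BCV} showed that all powers of the ideal have linear resolutions, and Sammartano \cite{Sa} found Gr\"obner bases for both algebras. Lin and Shen \cite{LS} then proved that the fiber cone is Cohen--Macaulay by shelling Sammartano's initial complex. Ramkumar and Sammartano \cite{RS} extended this to both algebras and to all $2$-row linear matrices of the expected codimension. Secant varieties of balanced scrolls are treated in \cite{LS2}.

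Lin and Shen point out how little is known for determinantal varieties in general. This class is very large: by Sidman and Smith \cite{SS}, every sufficiently ample embedding of a smooth variety is defined by the $2$-minors of a matrix of linear forms. The methods above rely on straightening laws, representation theory or explicit degenerations, and an arbitrary variety offers none of these.

On the geometric side, the question leads to the groups $H^i(\PP^r,\cI^k(m))$ with $m\ge 2k$, where $\cI$ is the ideal sheaf of a smooth $n$-fold $X\subset\PP^r$ cut out by quadrics. Bertram, Ein and Lazarsfeld \cite{BEL} proved that they vanish for $i>0$ and $m\ge 2k+r-2n-2$. This covers the range we need only if $r\le 2n+2$. Stronger vanishing is known for curves of large degree and for generic determinantal varieties \cites{Th,Ber}, and for the square of $\cI$ in several cases \cites{Wa,Ve}. Vanishing alone does not settle the question, since one must also compare $I^k$ with its saturation.

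Here is our setting. The field $\KK$ is algebraically closed of characteristic zero. The variety $X$ is smooth, connected and projective of dimension $n\ge1$, and the line bundle $L$ on $X$ is of one of two kinds.
\begin{enumerate}[(I)]
\item \emph{Adjoint embeddings.} $X$ is arbitrary and $L=K_X+dA+P$, where $A$ is very ample, $P$ is nef and $d\ge 2n+2$.
\item \emph{Segre--Veronese embeddings.} $X=\PP^{n_1}\times\dots\times\PP^{n_s}$ and $L=\cO(e_1,\dots,e_s)$ with all $e_a\ge1$, and $(X,L)\neq(\PP^n,\cO(1))$.
\end{enumerate}
Put $V=H^0(X,L)$, $R=\Sym V$ and $r=\dim V-1$. Let $\fm$ be the graded maximal ideal of $R$, and let $I\subset R$ be the ideal of $X\subset\PP^r$. In both cases $X$ is projectively normal and $I$ is generated by quadrics. In case (I) this is a theorem of Ein and Lazarsfeld \cite{EL}, which needs only $d\ge n+2$. In case (II) it is classical.

Theorem \ref{thm:main} says that $\cR(I)$ and $\cF(I)$ are Cohen--Macaulay with rational singularities. It places no condition on the geometry of $X$, and $R/I$ itself may be far from Cohen--Macaulay. Theorems \ref{thm:reg} and \ref{thm:Gor} show that the formulas of \cite{LS} for the regularity, the reduction number and the Gorenstein property remain true in this generality.

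Case (II) contains the generic $2$-minors of \cite{Br} and the scrolls $\PP^1\times\PP^{n-1}$ of \cite{CHV}. A general scroll belongs to neither case. Some assumption on the characteristic is necessary, as the $2$-minors of a generic $4\times4$ matrix in characteristic $2$ show \cite{Br}. We do not claim that the bound $2n+2$ is optimal.

\section{Cohen--Macaulayness of the blow-up algebras}

Our strategy is to compare each $I^j/I^{j+1}$ with the sections of a symmetric power of the conormal bundle. It turns out that all $j$ are controlled by two configurations of diagonals, a triangle in $X^3$ and a quadrilateral in $X^4$. Translating multiplication maps into the cohomology of diagonals is a method that goes back to Green \cite{Gr}; see also \cites{EL,Wa}.

\begin{Theorem}\label{thm:main}
Let $(X,L)$ be as in \textup{(I)} or \textup{(II)}. Then $\cR(I)$ and $\cF(I)$ are Cohen--Macaulay normal domains with rational singularities. Moreover, $\operatorname{gr}_I(R)$ is Cohen--Macaulay, and $I^k=I^{(k)}\cap\fm^{2k}$ for all $k$.
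\end{Theorem}

We deduce the theorem from the following statement on the powers of $I$.

\begin{Proposition}\label{prop:powers}
For all $k\ge0$ and $m\ge 2k$, we have
\[
H^0(\PP^r,\cI^k(m))=(I^k)_m\qquad\text{and}\qquad H^i(\PP^r,\cI^k(m))=0\quad\text{for }i>0 .
\]
\end{Proposition}

Let $B$ be the blow-up of $\PP^r$ along $X$. Write $H$ for the pullback of a hyperplane and $E$ for the exceptional divisor, and put $M=2H-E$. The variety $B$ is smooth, and the spaces $V$ and $I_2$ generate $\cO_B(H)$ and $\cO_B(M)$. Since $X$ is smooth, we also have
\begin{equation}\label{eq:B}
H^i(B,aH+kM)=H^i(\PP^r,\cI^k(2k+a))\qquad\text{for }k\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T=\Spec_B\bigoplus_{a,k\ge0}\cO_B(aH+kM)$. It is the total space of a vector bundle of rank two on $B$, hence a smooth variety of dimension $r+2=\dim\cR(I)$. By Proposition \ref{prop:powers} and \eqref{eq:B},
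\[
H^0(T,\cO_T)=\cR(I),\qquad H^i(T,\cO_T)=0\quad\text{for }i>0 .
\]
In particular, $\cR(I)$ is normal. The map $T\to B\times\Spec\cR(I)$ is a closed embedding because $V$ and $I_2$ generate the two line bundles. So $\pi\colon T\to\Spec\cR(I)$ is proper, and $R\pi_*\cO_T=\cO$. As the dimensions agree, $\pi$ is birational. Thus $\cR(I)$ has rational singularities, and it is Cohen--Macaulay by \cite[Theorem 5.10]{KM}.

The fiber cone is the part of $\cR(I)$ with $a=0$, so it is a direct summand. By Boutot's theorem \cite{Bo}, a direct summand of a ring with rational singularities has rational singularities. Hence $\cF(I)$ is normal and Cohen--Macaulay too. The associated graded ring is Cohen--Macaulay because $R$ and $\cR(I)$ are \cite{Hu}. Finally, $(I^{(k)})_m=H^0(\cI^k(m))$ since $X$ is smooth, and this gives the last claim.
\end{proof}

The rest of the section proves Proposition \ref{prop:powers} in three steps.
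\begin{enumerate}
\item We describe the local structure of a cycle of diagonals.
\item We prove a vanishing theorem for its ideal. Only this step distinguishes (I) from (II).
\item We use the triangle and the quadrilateral to compute $I^j/I^{j+1}$ in degrees at least $2j+2$.
\end{enumerate}

For a sheaf $\cG$ on $X$, write $\cG(m)=\cG\otimes L^m$. Let $\cN=\cI/\cI^2$ be the conormal bundle, and let $\fd$ be the ideal of the diagonal in $X\times X$. Differentiation identifies $\cN(1)$ with the subbundle of $V\otimes\cO_X$ whose fiber at $x$ consists of the sections vanishing to order at least two at $x$. In other words,
\begin{equation}\label{eq:conormal}
\cN(1)=\pr_{1*}(\fd^2\otimes\pr_2^*L).
\end{equation}
We will twist by the bundles in the family
\[
\mathfrak E=\{\cN(2)^{\otimes j}\otimes L^b \mid j,b\ge0\}.
\]

\subsection{Cycles of diagonals}

Let $t\in\{3,4\}$, and read indices modulo $t$. Let $\Delta_i\subset X^t$ be the diagonal $x_i=x_{i+1}$, with ideal $\fd_i$. Let $Z\cong X$ be the small diagonal, with ideal $\fz$. The ideals of the \emph{path} and of the \emph{cycle} are
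\[
\fp_t=\fd_1\cap\dots\cap\fd_{t-1},\qquad \fc_t=\fd_1\cap\dots\cap\fd_t .
\]

\begin{Observations}\label{obs}
\begin{enumerate}[(i)]
\item For $\ell\le t-1$, the scheme intersection of any $\ell$ of the $\Delta_i$ is isomorphic to $X^{t-\ell}$. So these diagonals meet transversally and are Tor-independent. In particular,
\[
\fp_t=\fd_1\cdots\fd_{t-1}=\fd_1\otimes^{\mathbf L}\dots\otimes^{\mathbf L}\fd_{t-1}.
\]
\item Choose \'etale coordinates on $X$. Near a point of $Z$, the differences $u_i=x_i-x_{i+1}$ are $n$-tuples of functions with $\sum u_i=0$, and $\fd_i=(u_i)$. Any $t-1$ of them, together with $x_t$, form a coordinate system. So near $Z$ all our ideals are pulled back from homogeneous $\mathrm{GL}_n$-stable ideals in the $u_i$.
\end{enumerate}
\end{Observations}

\begin{Lemma}\label{lem:local}
\begin{enumerate}[(a)]
\item For $q\ge1$, we have $\Tor_q(\cO/\fp_t,\cO_{\Delta_t})\cong\Omega_Z^{q+t-2}$.
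\item Let $\cG$ be a vector bundle on $X$. A section of $\fc_3\otimes(L\boxtimes L\boxtimes\cG)$ that is symmetric in $x_1,x_2$ is a section of $\fd_1\fd_2\fd_3\otimes(L\boxtimes L\boxtimes\cG)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Take the tensor product of the complexes $\cO\to\cO_{\Delta_i}$ for $i<t$. By Observation \ref{obs}(i), we obtain an exact sequence
\[
0\to\cO/\fp_t\to \mathcal T^1\to\dots\to \mathcal T^{t-2}\to\cO_Z\to0,
\]
where $\mathcal T^\ell$ is the sum of the structure sheaves of the $\ell$-fold intersections. For $\ell\le t-2$, the sheaf $\mathcal T^\ell$ is Tor-independent of $\cO_{\Delta_t}$. Hence $\Tor_q(\cO/\fp_t,\cO_{\Delta_t})\cong\Tor_{q+t-2}(\cO_Z,\cO_{\Delta_t})$. Since $Z\subset\Delta_t$, the last sheaf is the $(q+t-2)$-th exterior power of the conormal bundle of $\Delta_t$ restricted to $Z$. This restriction is $\Omega_Z$.

(b) By (a), the quotient $\fc_3/\fd_1\fd_2\fd_3=\Tor_1(\cO/\fp_3,\cO_{\Delta_3})$ is isomorphic to $\Tor_2(\cO_Z,\cO_{\Delta_3})$. In the local model with $u=x_1-x_3$ and $v=x_2-x_3$, this isomorphism preserves the degree in $u,v$. So the quotient is an $\cO_Z$-module concentrated in degree two. The quadrics in $\fc_3=(u)\cap(v)\cap(u-v)$ are the alternating bilinear forms in $u$ and $v$. Therefore exchanging $x_1$ and $x_2$ acts on the quotient by $-1$. It acts trivially on $(L\boxtimes L\boxtimes\cG)|_Z$, so a symmetric section maps to zero.
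\end{proof}

\subsection{A vanishing theorem for cycles}

\begin{Proposition}\label{prop:cycles}
Let $\cE\in\mathfrak E$ and $t\in\{3,4\}$. Put $\cL=L^{\boxtimes t}\otimes\pr_t^*\cE$ on $X^t$. Then
\begin{enumerate}[(a)]
\item $H^i(X,\cE(1))=0$ for all $i>0$;
\item $H^1(X^t,\fc_t\otimes\cL)=0$.
\end{enumerate}
\end{Proposition}

\begin{proof}[Proof in case \textup{(I)}]
We use the Kawamata--Viehweg theorem for $\QQ$-divisors and its relative form \cite[Chapter 9]{La}. By hypothesis, $L-K_X-\lambda A$ is ample for $\lambda<2n+2$. Also $L-(n+1)A$ is nef, since $K_X+(n+1)A$ is globally generated.

\emph{Step 1: the twisting bundles.} Call a vector bundle on $X$ a \emph{positive direct image} if it has the form $f_*(\omega_{Y/X}\otimes N)$, where $f\colon Y\to X$ is smooth and projective with connected fibers, and $N$ is a nef line bundle that is big on every fiber. By vanishing on the fibers, the higher direct images are zero and the formation of this bundle commutes with base change. Nef line bundles are examples, with $Y=X$. The fiber product $Y\times_XY'$ shows that the class is closed under tensor products.

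We claim that $\cN(2)$ belongs to this class. Let $Y$ be the blow-up of $X\times X$ along the diagonal, with exceptional divisor $G$, and let $f$ be the first projection. Subscripts denote pullbacks from the two factors. By \eqref{eq:conormal}, $\cN(2)=f_*\cO_Y(L_1+L_2-2G)$. Since $\omega_{Y/X}=(K_X)_2+(n-1)G$, the corresponding bundle $N$ is
\[
(n+1)(A_1+A_2-G)+\bigl(L-(n+1)A\bigr)_1+\bigl(L-K_X-(n+1)A\bigr)_2 .
\]
The divisor $A_1+A_2-G$ is base point free because $A$ is very ample. So $N$ is nef, and its last term makes it big on the fibers. This proves the claim, and it follows that every $\cE\in\mathfrak E$ is a positive direct image.

Now let $g\colon W\to X$ be a morphism from a smooth projective variety. Let $D$ be a nef and big $\QQ$-divisor on $W$ whose fractional part has simple normal crossing support. Then
\begin{equation}\label{eq:KV}
H^i\bigl(W,\cO_W(K_W+\lceil D\rceil)\otimes g^*\cE\bigr)=0\qquad\text{for }i>0 .
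\end{equation}
Indeed, write $\cE=f_*(\omega_{Y/X}\otimes N)$. The variety $W\times_XY$ is smooth over $W$, and on it $D+N$ is nef and big. So \eqref{eq:KV} is the Kawamata--Viehweg theorem on $W\times_XY$. Taking $W=X$ and $D=L-K_X$ gives (a).

\emph{Step 2: multiplier ideals.} Blow up $Z$ in $X^t$. At most $t-2$ of the strict transforms of the $\Delta_i$ pass through any point. By Observations \ref{obs}, these strict transforms and the exceptional divisor are defined by disjoint subsets of a local coordinate system. Blow up the strict transforms one after another. We obtain $\mu\colon W\to X^t$, with $W$ smooth, and a simple normal crossing divisor $G_0+G_1+\dots+G_t$ such that
\begin{gather*}
\fz\cO_W=\cO_W(-G_0),\qquad \fd_i\cO_W=\cO_W(-G_0-G_i),\\
K_{W/X^t}=\bigl(n(t-1)-1\bigr)G_0+(n-1)(G_1+\dots+G_t).
\end{gather*}
For rational numbers $\alpha,\beta\ge0$, put
\[
\Gamma=(t\alpha+\beta)G_0+\alpha(G_1+\dots+G_t),\qquad
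\mathcal J_{\alpha,\beta}=\mu_*\cO_W\bigl(K_{W/X^t}-\lfloor\Gamma\rfloor\bigr).
\]
The sheaves $\fd_i\otimes\pr_i^*A\otimes\pr_{i+1}^*A$ and $\fz\otimes A^{\boxtimes t}$ are globally generated, and each factor of $X^t$ is involved in exactly two of the $\Delta_i$. So $(2\alpha+\beta)\mu^*A^{\boxtimes t}-\Gamma$ is nef. If $2\alpha+\beta<2n+2$, then $D=\mu^*(L-K_X)^{\boxtimes t}-\Gamma$ is nef and big. Relative vanishing for $\mu$ and \eqref{eq:KV} now give
\begin{equation}\label{eq:Nadel}
H^i(X^t,\mathcal J_{\alpha,\beta}\otimes\cL)=0\qquad\text{for }i>0,\text{ whenever }2\alpha+\beta<2n+2 .
\end{equation}
We use two choices of $(\alpha,\beta)$, both of which satisfy this inequality.
\begin{itemize}
\item For $(\alpha,\beta)=(n,0)$, the divisor $K_{W/X^t}-\lfloor\Gamma\rfloor$ is $-(n+1)G_0-G_1-\dots-G_t$. Hence $\mathcal J_{\alpha,\beta}=\fc_t\cap\fz^{n+1}$.
\item For $0\le a\le n+1$, take $\alpha=(n(t-1)+a-2)/t$ and $\beta=1$. Then $0\le\alpha<n$. The coefficient of $G_0$ is $-a$, and those of $G_1,\dots,G_t$ lie between $0$ and $n-1$. Hence $\mathcal J_{\alpha,\beta}=\fz^a$.
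\end{itemize}

\emph{Step 3: from $\fc_t\cap\fz^{n+1}$ to $\fc_t$.} By \eqref{eq:Nadel} and the second choice, $(\fz^a/\fz^{a+1})\otimes\cL$ has no higher cohomology for $0\le a\le n$. The quotient $\fc_t/(\fc_t\cap\fz^{n+1})$ is filtered by the sheaves
\[
(\fc_t\cap\fz^a)/(\fc_t\cap\fz^{a+1})\ \subseteq\ \fz^a/\fz^{a+1}=\Sym^a\bigl(\Omega_Z^{\oplus(t-1)}\bigr),\qquad 0\le a\le n .
\]
By Observation \ref{obs}(ii), this inclusion is associated, through the frame bundle of $\Omega_Z$, with an inclusion of $\mathrm{GL}_n$-representations. It splits because the characteristic is zero. So these sheaves also have no higher cohomology after tensoring with $\cL$. Together with \eqref{eq:Nadel} for the first choice, this proves (b).
\end{proof}

\begin{proof}[Proof in case \textup{(II)}]
Here twists on a single projective space refer to its hyperplane bundle. We use three standard facts on such a space \cite[Section 1.8]{La}. The bundle $\Omega^q$ is $(q+1)$-regular. A tensor product of an $m$-regular bundle and an $m'$-regular bundle is $(m+m')$-regular. An $m$-regular sheaf has cohomology only in degrees at most $\max(0,m-1)$.

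Filter $V\otimes\cO_X$ by the order of vanishing in each factor. This shows that $\cN(2)$ has a filtration whose quotients are exterior products over $a$ of the bundles
\[
\Sym^{\ell_a}\Omega\otimes\cO(2e_a)=\Sym^{\ell_a}\bigl(\Omega(2)\bigr)\otimes\cO(2e_a-2\ell_a),\qquad 0\le \ell_a\le e_a .
\]
These bundles are $0$-regular. So every member of $\mathfrak E$ is filtered by exterior products of $0$-regular bundles, and it suffices to prove (a) and (b) when $\cE=\cE_1\boxtimes\dots\boxtimes\cE_s$ is such a product. Then (a) follows from the K\"unneth formula.

For (b), put $\mathcal D=\fd_1\otimes^{\mathbf L}\dots\otimes^{\mathbf L}\fd_t=\fp_t\otimes^{\mathbf L}\fd_t$, and let $\mathcal Q$ be the cone of the multiplication map $\mathcal D\to\fc_t$. We show that $\mathbb H^1(\mathcal D\otimes\cL)=\mathbb H^1(\mathcal Q\otimes\cL)=0$.

Take the product of Beilinson's Koszul resolutions \cite{Be} of the diagonals of the factors. It resolves $\fd$ by the bundles $\Omega^{\bq}(\bq)\boxtimes\cO(-\bq)$, where $0\ne\bq\in\mathbb N^s$, placed in homological degree $|\bq|-1$. Here $\Omega^{\bq}(\bq)$ is the exterior product of the bundles $\Omega^{q_a}(q_a)$. So $\mathcal D\otimes\cL$ is represented by a complex whose summands are indexed by nonzero vectors $\bq_1,\dots,\bq_t$ and lie in homological degree $\sum_i(|\bq_i|-1)$. On the $a$-th factor of the $i$-th copy of $X$, such a summand is
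\[
\Omega^{q_{i,a}}(q_{i,a})\otimes\cO(e_a-q_{i-1,a}),
\]
tensored with $\cE_a$ if $i=t$. Since $e_a\ge1$, this bundle is $q_{i-1,a}$-regular. By the K\"unneth formula, the summand has cohomology only in degrees at most
\[
\sum_{i,a}\max(0,q_{i-1,a}-1)\le\sum_i(|\bq_i|-1).
\]
Hence $\mathbb H^1(\mathcal D\otimes\cL)=0$.

The complex $\mathcal Q$ lies in nonpositive degrees. For $q\ge0$, Lemma \ref{lem:local}(a) gives
\[
\mathcal H^{-q}(\mathcal Q)=\Tor_{q+1}(\cO/\fp_t,\cO_{\Delta_t})\cong\Omega_Z^{q+t-1}.
\]
The bundle $\Omega_X^{q+t-1}\otimes L^t\otimes\cE$ is a sum of exterior products of the bundles $\Omega^{\ell_a}(te_a)\otimes\cE_a$ with $\sum\ell_a=q+t-1$. It has cohomology only in degrees at most $\sum_a\max(0,\ell_a-t)\le q$. So its $H^{q+1}$ vanishes, and $\mathbb H^1(\mathcal Q\otimes\cL)=0$.
\end{proof}

\subsection{From cycles to the powers of $I$}

From here on we use only Proposition \ref{prop:cycles}, the projective normality of $X$, and the fact that quadrics generate $I$.

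We write sections on products of $X$ as functions of points. Polarization identifies $I_2$ with the symmetric sections $Q(x,y)$ of $L\boxtimes L$ that vanish on the diagonal. Let $\cG$ be a vector bundle on $X$. By \eqref{eq:conormal},
\[
H^0(X,\cN(2)\otimes\cG)=H^0\bigl(X\times X,\fd^2\otimes(\cG(1)\boxtimes L)\bigr).
\]
Up to a factor $2$, the multiplication map
\[
\rho_{\cG}\colon I_2\otimes H^0(\cG)\to H^0(\cN(2)\otimes\cG)
\]
sends $Q\otimes\varphi$ to $Q(x,y)\varphi(x)$. Let $\Syz=\ker(I_2\otimes V\to I_3)$ be the space of linear syzygies of $I$.

\begin{Lemma}\label{lem:presentation}
Let $\cG=\cE(1)$ with $\cE\in\mathfrak E$.
\begin{enumerate}[(a)]
\item The map $\rho_{\cG}$ is surjective.
\item The kernel of $\rho_{\cG(1)}$ is the image of $\Syz\otimes H^0(\cG)\to I_2\otimes H^0(\cG(1))$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Restriction to $\Delta_t$, where $x_t=x_1$, gives an exact sequence
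\[
0\to\fc_t\to\fp_t\to\fp_t\cO_{\Delta_t}\to0 .
\]
By Proposition \ref{prop:cycles}(b), every section of $\fp_t\cO_{\Delta_t}\otimes\cL$ lifts to a section of $\fp_t\otimes\cL$. Note that $\cL$ has the bundle $\cG$ on the last factor and $L$ on the others.

(a) Take $t=3$, so that $\fp_3\cO_{\Delta_3}=\fd^2$. A section $f(x,y)$ of $\cN(2)\otimes\cG$ therefore lifts to a section $h(x_1,x_2,x_3)$ that vanishes on $x_1=x_2$ and on $x_2=x_3$, with $h(x,y,x)=f(x,y)$. The sum
\[
h(x_1,x_2,x_3)+h(x_2,x_1,x_3)
\]
belongs to $I_2\otimes H^0(\cG)$. Its value at $(x,y,x)$ is $f(x,y)+h(y,x,x)=f(x,y)$.

(b) The image clearly lies in the kernel. Conversely, let $g(y_1,y_2,x)$ be in the kernel. It is symmetric in $y_1,y_2$ and vanishes on $y_1=y_2$ and on $y_1=x$, hence also on $y_2=x$. By Lemma \ref{lem:local}(b), it lies in the product of the ideals of these three diagonals. That product is $\fp_4\cO_{\Delta_4}$. So there is a section $h(x_1,x_2,x_3,x_4)$ that vanishes on $x_1=x_2$, on $x_2=x_3$ and on $x_3=x_4$, with $h(x,y_1,y_2,x)=g(y_1,y_2,x)$. Set
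\begin{align*}
h'(y_1,y_2,z,x)&=h(z,y_1,y_2,x)+h(z,y_2,y_1,x),\\
h''(y_1,y_2,z,x)&=h(y_1,y_2,z,x)+h(y_2,y_1,z,x).
\end{align*}
Both are symmetric in $y_1,y_2$ and vanish on $y_1=y_2$, so they belong to $I_2\otimes V\otimes H^0(\cG)$. They have the same symmetrization in $y_1,y_2,z$, that is, the same image in $I_3\otimes H^0(\cG)$. Thus $h'-h''\in\Syz\otimes H^0(\cG)$. Its image in $I_2\otimes H^0(\cG(1))$ is obtained by setting $z=x$. This turns $h'$ into $2g$ and $h''$ into $0$.
\end{proof}

\begin{Lemma}\label{lem:graded}
For all $j\ge0$ and $m\ge 2j+2$, the natural map
\[
(I^j/I^{j+1})_m\to H^0\bigl(X,(\Sym^j\cN)(m)\bigr)
\]
is bijective.
\end{Lemma}

\begin{proof}
Let $C=I/I^2$, and take tensor powers over $R/I$. We show by induction on $j$ that
\[
\theta_{j,m}\colon (C^{\otimes j})_m\to H^0\bigl(\cN^{\otimes j}(m)\bigr)
\]
is surjective for $m\ge 2j+1$ and bijective for $m\ge 2j+2$. For $j=0$ this is projective normality. Let $j\ge1$ and put $C'=C^{\otimes(j-1)}$. Since $I_2$ generates $C$, we have a surjection
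\begin{equation}\label{eq:onto}
I_2\otimes C'_{m-2}\twoheadrightarrow(C^{\otimes j})_m .
\end{equation}

Suppose that $m\ge 2j+1$. Then $\cG=\cN^{\otimes(j-1)}(m-2)$ has the form $\cE(1)$ with $\cE\in\mathfrak E$, and $C'_{m-2}$ maps onto $H^0(\cG)$ by induction. Lemma \ref{lem:presentation}(a) shows that $\theta_{j,m}$ is surjective.

Suppose that $m\ge 2j+2$, and now put $\cG=\cN^{\otimes(j-1)}(m-3)$. This bundle again has the form $\cE(1)$. By induction, $C'_{m-2}=H^0(\cG(1))$, and $C'_{m-3}$ maps onto $H^0(\cG)$. The composite of \eqref{eq:onto} with $\theta_{j,m}$ is $\rho_{\cG(1)}$. By Lemma \ref{lem:presentation}(b), its kernel is the image of $\Syz\otimes C'_{m-3}$. This image is already killed by \eqref{eq:onto}, so $\theta_{j,m}$ is injective. The induction is complete.

Now take coinvariants under the symmetric group, which is an exact operation in characteristic zero. For $m\ge2j+2$, we find that the composite
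\[
(\Sym^jC)_m\twoheadrightarrow(I^j/I^{j+1})_m\to H^0\bigl((\Sym^j\cN)(m)\bigr)
\]
is bijective. Hence so is the second map.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:powers}]
The sheaf $\cO_{\PP^r}/\cI^k$ is filtered by the bundles $\Sym^j\cN$ with $0\le j<k$. For these $j$ we have $m\ge 2k\ge 2j+2$. So $(\Sym^j\cN)(m)$ is a direct summand of $\cE(1)$ for some $\cE\in\mathfrak E$, and it has no higher cohomology by Proposition \ref{prop:cycles}(a). Applying Lemma \ref{lem:graded} to each step of the filtration, we get
\[
H^0\bigl((\cO/\cI^k)(m)\bigr)=(R/I^k)_m,\qquad H^i\bigl((\cO/\cI^k)(m)\bigr)=0\quad\text{for }i>0 .
\]
The result follows from the sequence $0\to\cI^k(m)\to\cO(m)\to(\cO/\cI^k)(m)\to0$.
\end{proof}

\section{Applications of the Cohen--Macaulay property}

We keep the notation of Section 2 and assume that $r\ge 2n+3$. For a scroll of dimension $d$ whose matrix has $c$ columns, this is the range $c\ge d+4$ of \cite{LS}.

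In case (I), the assumption excludes only the rational normal curves of degree at most four. Indeed, $L-(n+1)A$ has a nonzero section by Kodaira vanishing and Mumford's regularity theorem. So $r+1\ge h^0((n+1)A)\ge\binom{2n+1}{n}$, which suffices for $n\ge2$. On a curve of genus $g\ge1$ we have $\deg A\ge3$, so $r=\deg L-g\ge g+10$.

We recall two facts on a standard graded Cohen--Macaulay $\KK$-algebra $F$; see \cite[Sections 3.6 and 4.4]{BH}. First, $-a(F)$ is the initial degree of the canonical module $\omega_F$. Second, $\reg F=a(F)+\dim F$ is the top nonzero degree of $F$ modulo any linear system of parameters. For $F=\cF(I)$, the linear systems of parameters correspond to the minimal reductions of $I$. So Theorem \ref{thm:main} shows that the reduction number of $I$ equals $\reg\cF(I)$.

\begin{Lemma}\label{lem:canonical}
We have $\dim\cF(I)=r+1$ and $\omega_{\cF(I)}\cong\bigoplus_kH^0(B,K_B+kM)$. For $k\le r-n-1$, the component of degree $k$ is isomorphic to $R_{2k-r-1}$.
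\end{Lemma}

\begin{proof}
Since $K_B=-(r+1)H+(r-n-1)E$, we have
\begin{equation}\label{eq:KB}
K_B+kM=(2k-r-1)H+(r-n-1-k)E .
\end{equation}
Let $\phi\colon B\to Y=\Proj\cF(I)$ be the morphism given by $M$. By Proposition \ref{prop:powers}, $H^0(B,kM)=\cF(I)_k$ and $H^i(B,kM)=0$ for all $i>0$ and $k\ge0$. Taking $k$ large, we get $R\phi_*\cO_B=\cO_Y$.

Suppose that a general fiber $\Phi$ of $\phi$ has dimension $\delta>0$. It is smooth, and \eqref{eq:KB} with $k=r-n-1$ gives $K_\Phi=(r-2n-3)H|_\Phi$. This bundle has a nonzero section, so $H^\delta(\Phi,\cO_\Phi)\ne0$. By generic base change, this contradicts $R^\delta\phi_*\cO_B=0$. Hence $\dim Y=r$.

The component of $\omega_{\cF(I)}$ in degree $k$ is dual to $H^r(Y,\cO_Y(-k))=H^r(B,-kM)$. Serre duality on $B$ now gives the description of the canonical module. For $k\le r-n-1$, the last term of \eqref{eq:KB} is effective and exceptional over $\PP^r$, so it does not change the sections.
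\end{proof}

\begin{Theorem}\label{thm:reg}
Let $(X,L)$ be as in \textup{(I)} or \textup{(II)}, with $r\ge 2n+3$.
\begin{enumerate}[(i)]
\item The regularity of the fiber cone is $\reg\cF(I)=\lceil r/2\rceil$.
\item The reduction number of $I$ is $\lceil r/2\rceil$.
\item The $a$-invariant of the fiber cone is $a(\cF(I))=-\lceil (r+1)/2\rceil$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Put $k_0=\lceil (r+1)/2\rceil$. The inequality $r\ge 2n+3$ gives $k_0\le r-n-1$. By Lemma \ref{lem:canonical}, the initial degree of $\omega_{\cF(I)}$ is $k_0$, which proves (iii). Since $\cF(I)$ is Cohen--Macaulay of dimension $r+1$, both its regularity and the reduction number of $I$ equal $r+1-k_0=\lceil r/2\rceil$.
\end{proof}

The same description of the canonical module decides the Gorenstein property.

\begin{Theorem}\label{thm:Gor}
Let $(X,L)$ be as in \textup{(I)} or \textup{(II)}, with $r\ge 2n+3$. Then $\cF(I)$ is Gorenstein if and only if $r=2n+3$.
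\end{Theorem}

\begin{proof}
Keep $k_0$ as above. If $r=2n+3$, then $K_B=-k_0M$ by \eqref{eq:KB}. So $\omega_{\cF(I)}\cong\cF(I)(-k_0)$, and the Cohen--Macaulay ring $\cF(I)$ is Gorenstein.

Suppose that $r\ge 2n+4$. If $r$ is even, then the lowest component of $\omega_{\cF(I)}$ is $R_1$, so this module is not cyclic. If $r$ is odd, then $k_0+1\le r-n-1$, and the two lowest components are $R_0$ and $R_2$. The module is again not cyclic, because $\dim\cF(I)_1=\dim I_2<\dim R_2$.
\end{proof}

\begin{Example}
With $n=d$ and $r=c+d-1$, the values in Theorems \ref{thm:reg} and \ref{thm:Gor} are those found in \cite{LS} for scrolls with $c\ge d+4$. For the $2$-minors of a generic matrix, the equation $r=2n+3$ singles out the sizes $4\times4$ and $3\times6$, in agreement with Bruns and Conca \cite{BC}.

For an example of a different kind, let $X$ be an abelian variety of dimension $n\ge2$, and let $L=dA$ with $A$ very ample and $d\ge2n+2$. Then $R/I$ has dimension $n+1$ and depth $2$. Nevertheless, $\cR(I)$, $\operatorname{gr}_I(R)$ and $\cF(I)$ are all Cohen--Macaulay, and the reduction number of $I$ is $\lfloor h^0(L)/2\rfloor$.
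\end{Example}

\end{document}
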